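\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\eps}{\varepsilon}

\title{A Short Proof that Large Low-Diameter Graphs are Good Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinitz, Schapira and Shahaf proved that a regular graph whose size is close to the Moore Bound, additively or multiplicatively, is a good spectral expander. We give a half-page proof that uses only counting and the triangle inequality. It shows that if a $d$-regular graph of diameter $k$ misses the Moore Bound by $\delta$ vertices, then its nontrivial eigenvalues have absolute value at most $\sqrt{d-1}+\max\{\sqrt{d-1},\delta^{1/k}\}$. The additive and multiplicative theorems both follow by substituting for $\delta$, with explicit constants and without assuming that $k$ is fixed.
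\end{abstract}

\section{Introduction}

Expanders have small diameter, but a graph of small diameter can have a very sparse cut. Dinitz, Schapira and Shahaf~\cite{DSS} showed that such cuts disappear once the graph has nearly as many vertices as its degree and diameter allow. We prove their spectral theorems by repeating the count behind the Moore Bound, with the vertices weighted by an eigenvector.

\subsection{The Degree/Diameter Problem}

As in~\cite{DSS}, a \emph{$(d,k)$-graph} is a $d$-regular graph of diameter $k$. Its size $n$ is at most the \emph{Moore Bound} $\mu_{d,k}$ (see Section~\ref{sec:prelim}), and the difference $\delta=\mu_{d,k}-n$ is its \emph{defect}. The degree/diameter problem, surveyed in~\cite{MS}, asks how small the defect can be. For $d\ge3$ and $k\ge3$ it is never zero~\cite{HS,BI,Dam}, and Garbe~\cite{Garbe} recently showed that it tends to infinity with $d$ when $k\in\{3,5\}$. On the other hand, Cames van Batenburg and Korsky~\cite{CK} constructed, for every fixed $k$, graphs with maximum degree at most $d$, diameter at most $k$, and $(1-o(1))d^k$ vertices.

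\subsection{Our Results}

We reprove Theorems 3.1--3.4 of~\cite{DSS}, keeping their numbering. The two main expansion guarantees follow from the single inequality in the first row of Table~\ref{tab:results}. Here $\lambda(G)$ is the largest absolute value of a nontrivial eigenvalue.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Size} & \textbf{$\lambda(G)$ in~\cite{DSS}, $k$ fixed} & \textbf{$\lambda(G)$ here, any $k$}\\ \hline
$n=\mu_{d,k}-\delta$ & implicit & $\le\sqrt{d-1}+\max\{\sqrt{d-1},\delta^{1/k}\}$\\ \hline
$n\ge\mu_{d,k}-Cd^{k/2}$ & $O(\sqrt d)$ & $\le(1+\max\{1,C^{1/k}\})\sqrt d$\\ \hline
$n\ge(1-\eps)\mu_{d,k}$ & $O(\eps^{1/k})\,d$ for large $d$ & $\le3\eps^{1/k}d$ for $d\ge\eps^{-2/k}$\\ \hline
\end{tabular}
\caption{Spectral Guarantees for $(d,k)$-Graphs.}
\label{tab:results}
\end{table}

\noindent{\bf Earlier proofs.} The arguments we know have two stages. The first writes the matrix counting non-backtracking walks of length at most $k$ as a polynomial $Q_k$ in the adjacency matrix. Subtracting the all-ones matrix leaves a non-negative \emph{defect matrix}, whose spectrum gives $|Q_k(\lambda)|\le\delta$ for every nontrivial eigenvalue $\lambda$. This stage appears in~\cite{DSS,FJ,Garbe} and has older roots; see~\cite{Biggs,MS,Cio}.

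The second stage bounds $|Q_k(\lambda)|$ from below. In~\cite{DSS} this takes asymptotic estimates for all coefficients of the Geronimus Polynomials, followed by separate arguments for the additive and multiplicative cases. Filipovski and Jajcay~\cite{FJ} instead find a closed form for $Q_k$ and study the sign of its derivative; for large even $k$ they show that an eigenvalue beyond $\pm2\sqrt{d-1}$ forces a large defect. One could also factor $Q_k$ and invoke the classical theorem that its zeros lie in $[-2\sqrt{d-1},2\sqrt{d-1}]$ (see~\cite{Cio}). That route is shorter, but it leaves the work to the theorem on zeros.

\medskip
\noindent{\bf Our technique.} We follow one sequence of real numbers: the sums $b_t$ of an eigenvector over the first $t$ levels of a tree rooted at its largest entry. A weighted Moore Bound gives $|b_k|\le\delta$. A double count relates three consecutive sums, and the triangle inequality then shows that they grow geometrically if the eigenvalue is large. The proof needs no defect matrix, no Perron--Frobenius Theorem, and no information about the coefficients, zeros or closed form of any polynomial. It treats both signs of the eigenvalue and all values of the defect at once.

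The ingredients have precedents. The tree is the usual one behind the Moore Bound, and Garbe~\cite{Garbe} also reads the defect as its number of repeated vertices. Our weighted count amounts to one row of the defect matrix, and passing to a largest entry is the device in Gershgorin's theorem. The recurrence is classical~\cite{Sin,BI}. Geometric growth of eigenfunctions beyond $2\sqrt{d-1}$ is a familiar theme, for instance in Kahale's work~\cite{Kah}. Our contribution is the direct argument that combines these ideas, and the explicit bound it gives.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a simple $(d,k)$-graph of size $n$ and defect $\delta$. We assume $d\ge2$, which excludes only the single edge.

\medskip
\noindent{\bf Graph expansion.} Let $d=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ be the adjacency eigenvalues of $G$. Those other than $d$ are \emph{nontrivial}, and $\lambda(G)=\max\{|\lambda_2|,|\lambda_n|\}$. We view an eigenvector for $\lambda$ as a nonzero function $f:V\to\mathbb R$ with $\sum_{w\sim u}f(w)=\lambda f(u)$ for all $u$. Summing over $u$ shows that $\sum_u f(u)=0$ when $\lambda\ne d$.

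\medskip
\noindent{\bf The Moore Bound.} A walk $v_0,\dots,v_j$ is \emph{non-backtracking} if $v_{i+1}\ne v_{i-1}$ for $0<i<j$. The non-backtracking walks starting at a vertex $v$ are the nodes of a rooted tree $T$, in which the parent of a walk is obtained by deleting its last step. Write $\bar x$ for the endpoint of the walk $x$, and $T_t$ for the set of nodes of depth at most $t$. The tree has two immediate properties.
\begin{itemize}
\item[(T1)] Each node $x$ has $d$ neighbors in $T$, and their endpoints are exactly the $d$ neighbors of $\bar x$ in $G$.
\item[(T2)] Each vertex of $G$ is the endpoint of some node of $T_k$, since shortest paths do not backtrack.
\end{itemize}
The Moore Bound is the resulting inequality
\[
n\le|T_k|=1+d\sum_{i=0}^{k-1}(d-1)^i=:\mu_{d,k}.
\]

\section{Diameter vs.~Algebraic Expansion}\label{sec:spectral}

Part (a) of the following theorem is our main inequality. Part (b) is Theorem 3.1 of~\cite{DSS}, which comes out of the same proof. Only its statement requires the \emph{Geronimus Polynomials}, defined by $P_0=1$, $P_1=z$, $P_2=z^2-d$, and $P_{t+1}=zP_t-(d-1)P_{t-1}$ for $t\ge2$.

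\begin{theorem}\label{thm:main}
Every nontrivial eigenvalue $\lambda$ of a $(d,k)$-graph of defect $\delta$ satisfies
\[
\textup{(a)}\quad|\lambda|\le\sqrt{d-1}+\max\bigl\{\sqrt{d-1},\,\delta^{1/k}\bigr\},
\qquad\qquad
\textup{(b)}\quad\Bigl|\sum_{t=0}^kP_t(\lambda)\Bigr|\le\delta .
\]
\end{theorem}

We state the consequences first, beginning with diameter two.

\begin{theorem}\label{thm:two}
If $k=2$, then $\lambda(G)\le\frac12\bigl(1+\sqrt{1+4(d^2+d-n)}\bigr)$.
\end{theorem}
\begin{proof}
Part (b) gives $\lambda^2+\lambda+1-d\le d^2+1-n$, so $|\lambda|^2-|\lambda|\le d^2+d-n$. Now solve for $|\lambda|$.
\end{proof}

The next two statements are the additive and multiplicative theorems of~\cite{DSS}, with explicit constants.

\begin{theorem}\label{thm:add}
If $n\ge\mu_{d,k}-Cd^{k/2}$ with $C\ge0$, then $\lambda(G)\le(1+\max\{1,C^{1/k}\})\sqrt d$.
\end{theorem}

\begin{theorem}\label{thm:mult}
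If $n\ge(1-\eps)\mu_{d,k}$ with $\eps>0$, then
\[
\lambda(G)\le\sqrt d+\max\bigl\{\sqrt d,\ \eps^{1/k}(d+1)\bigr\}.
\]
In particular, $\lambda(G)\le3\eps^{1/k}d$ whenever $d\ge\eps^{-2/k}$.
\end{theorem}

The bound $O(\eps^{1/k})\,d$ of~\cite{DSS} also requires $d$ to be large in terms of $\eps$: its proof treats eigenvalues of size $O(d^{2/3})$ as negligible. Some such condition is necessary, because the Petersen graph has $\lambda(G)=2$ and satisfies the hypothesis for every $\eps>0$. Our range of $d$ loses only a constant factor. Indeed, if $n\ge2d$, then $nd=\sum_i\lambda_i^2\le d^2+(n-1)\lambda(G)^2$ gives $\lambda(G)\ge\sqrt{d/2}$. So $\lambda(G)=O(\eps^{1/k})\,d$ is possible only when $d=\Omega(\eps^{-2/k})$.

\subsection{Weighting the Moore Bound (proof of Theorem~\ref{thm:main})}

Let $f$ be an eigenvector for $\lambda$. Scale it so that $|f|\le1$ everywhere and $f(v)=1$ at some vertex $v$. Root the tree $T$ at $v$, and put
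\[
b_t=\sum_{x\in T_t}f(\bar x),\qquad\text{so that}\qquad b_0=1,\quad b_1=1+\lambda .
\]

\noindent{\bf The sum $b_k$ is small.} The weights $1+f$ and $1-f$ are non-negative, and $f$ sums to zero over $V$. By (T2), for either choice of sign,
\[
n=\sum_{u\in V}\bigl(1\pm f(u)\bigr)\le\sum_{x\in T_k}\bigl(1\pm f(\bar x)\bigr)=\mu_{d,k}\pm b_k .
\]
Hence $|b_k|\le\delta$.

\medskip
\noindent{\bf A double count.} By (T1), $\lambda f(\bar x)=\sum_{y\sim x}f(\bar y)$ for every node $x$. Sum this over $x\in T_t$, where $t\ge1$. On the right, a node $y$ is counted $d$ times if its depth is less than $t$, once (by its parent) if its depth is $t$ or $t+1$, and never otherwise. Therefore
\begin{equation}\label{eq:rec}
\lambda b_t=b_{t+1}+(d-1)\,b_{t-1}\qquad(t\ge1).
\end{equation}

\noindent{\bf A large eigenvalue forces growth.} Let $s=\sqrt{d-1}\ge1$ and $r=|\lambda|-s$. If $r\le s$, then (a) holds, so assume $r>s$. We have $|b_1|\ge|\lambda|-1\ge r|b_0|$. If $|b_t|\ge r|b_{t-1}|$, then $s|b_{t-1}|\le|b_t|$, and~\eqref{eq:rec} gives
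\[
|b_{t+1}|\ge|\lambda|\,|b_t|-s^2|b_{t-1}|\ge(|\lambda|-s)\,|b_t|=r\,|b_t| .
\]
By induction, $r^k\le|b_k|\le\delta$. Thus $|\lambda|\le s+\delta^{1/k}$, which proves (a).

\medskip
For (b), let $p_0=1$ and $p_t=b_t-b_{t-1}$ for $t\ge1$. Then $p_1=\lambda$, and~\eqref{eq:rec} with $t=1$ gives $p_2=\lambda^2-d$. Subtracting consecutive instances of~\eqref{eq:rec} gives $p_{t+1}=\lambda p_t-(d-1)p_{t-1}$ for $t\ge2$. So $p_t=P_t(\lambda)$, and (b) is the inequality $|b_k|\le\delta$. \qed

\subsection{Proof of Theorems~\ref{thm:add} and~\ref{thm:mult}}

For Theorem~\ref{thm:add}, substitute $\delta^{1/k}\le C^{1/k}\sqrt d$ in Theorem~\ref{thm:main}(a). For Theorem~\ref{thm:mult}, substitute $\delta^{1/k}\le\eps^{1/k}(d+1)$, which holds because $\mu_{d,k}\le\sum_{i=0}^kd^i\le(d+1)^k$. If $d\ge\eps^{-2/k}$, then $\sqrt d\le\eps^{1/k}d$, so the resulting bound is at most $\eps^{1/k}(2d+1)\le3\eps^{1/k}d$. \qed

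\section{Diameter vs.~Combinatorial Expansion}

The \emph{edge expansion} $h_e(G)$ is the minimum, over sets $S\subseteq V$ with $0<|S|\le n/2$, of the number of edges leaving $S$ divided by $|S|$. Every $d$-regular graph satisfies the Cheeger inequality $h_e(G)\ge(d-\lambda_2)/2$ (see~\cite{HLW}). Together with Theorem~\ref{thm:main}(a), this gives the following.

\begin{theorem}
Every $(d,k)$-graph of defect $\delta$ satisfies
\[
h_e(G)\ge\tfrac12\Bigl(d-\sqrt{d-1}-\max\bigl\{\sqrt{d-1},\,\delta^{1/k}\bigr\}\Bigr).
\]
\end{theorem}

The two substitutions above now recover Theorems 4.1 and 4.2 of~\cite{DSS}. The other edge and vertex expansion bounds of that paper come from separate path-counting arguments, which we do not revisit.

\section{Conclusion and Open Questions}

The spectral theorems of~\cite{DSS} reduce to two facts about one sequence: its $k$th term is bounded by the defect, and it grows geometrically when the eigenvalue exceeds $2\sqrt{d-1}$ in absolute value. We close with two questions. (1) {\bf The exponent.} For fixed $k$ and $\eps$, Theorem~\ref{thm:mult} gives $\lambda(G)\le(1+o(1))\,\eps^{1/k}d$ as $d\to\infty$. Is the exponent $1/k$ best possible for every $k$? (2) {\bf The Ramanujan range.} By Theorem~\ref{thm:main}(a), a defect of at most $(d-1)^{k/2}$ forces $\lambda(G)\le2\sqrt{d-1}$. For which $k\ge3$ does such a small defect occur with arbitrarily large $d$?

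\end{document}
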